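# A short proof of the isobarycentric inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilboa, Haim-Kislev and Slomka proved that, among all sets with a prescribed barycenter, a halfspace has the largest measure. We prove the full theorem by minimizing the function $v\mapsto\int(1+\langle v,y\rangle)_+\,d\mu(y)$ over $\mathbb R^n$. The only tools are the extreme value theorem and dominated convergence. We also derive a stronger form of their second theorem, on subsets of the cube, from one application of Jensen's inequality, and we prove their conjecture on truncated means by one integration by parts.

## 1. Introduction

All sets are measurable, halfspaces are closed, and $s_+=\max(s,0)$. If $\mu(A)>0$, the barycenter of $A$ is
$$b_\mu(A)=\frac1{\mu(A)}\int_A y\,d\mu(y).$$

**Theorem 1.** *Let $\mu$ be a finite Borel measure on $\mathbb R^n$ with $\int|y|\,d\mu<\infty$ that gives measure zero to every hyperplane. Let $x\in\operatorname{int}\operatorname{conv}(\operatorname{supp}\mu)$ and $x\ne b_\mu(\mathbb R^n)$.*

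*(a) There is a halfspace $H$ with $b_\mu(H)=x$.*

*(b) For any such $H$ and any set $A$ with $b_\mu(A)=x$, we have $\mu(A)\le\mu(H)$, with equality only if $\mu(A\triangle H)=0$.*

*(c) If $\partial H$ meets $\operatorname{int}(\operatorname{supp}\mu)$, then $H$ is the only halfspace with barycenter $x$.*

Absolutely continuous measures vanish on hyperplanes, so this contains the main theorem of Gilboa, Haim-Kislev and Slomka [1, Theorem 1.1].

### Previous proofs

The difficulty lies in the existence statement (a). I know of two earlier proofs.

- **The topological proof** [1, Section 2] first treats measures with bounded connected support. It parametrizes halfspaces by the polar body of the support and proves that the barycenter map is continuous and injective. It then identifies the boundary of the image and shows that a certain segment avoids that boundary. Two approximation arguments remove the restrictions on the support.

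- **The zonoid proof** is earlier and is due to Kulik and Tymoshkevych [2, Theorem 2], building on Koshevoy and Mosler [3]. It gives (a) and uniqueness up to null sets, under the same hypothesis on hyperplanes, and (b) is implicit in it. It also applies in Banach spaces. It studies the convex sets
$$D_\alpha=\Big\{\tfrac1\alpha\textstyle\int yg(y)\,d\mu:\ 0\le g\le1,\ \int g\,d\mu=\alpha\Big\}.$$
These are shown to be closed (by Banach–Alaoglu), to depend continuously on $\alpha$ in the Hausdorff metric, and to exhaust the interior of the convex hull of the support. Hence $x$ lies on the boundary of some $D_\alpha$. A supporting hyperplane gives the direction of $H$, a quantile gives its position, and a comparison argument identifies its barycenter.

### What is new

The contribution to Theorem 1 is a direct proof of existence. The equation $b_\mu(H)=x$ is the critical point equation of an explicit function on $\mathbb R^n$ that tends to infinity, so it has a solution. This replaces the topological argument and both approximations in [1]. It also needs none of the theory of the sets $D_\alpha$, no weak compactness and no separation theorem.

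The ingredients have precedents. The function is the Lagrange dual function of the linear program "maximize $\int g\,d\mu$ subject to $0\le g\le 1$ and $\int(y-x)g\,d\mu=0$", although no duality theorem is used. Its one-dimensional version appears in the formula of Mafusalov and Uryasev for the buffered probability of exceedance [4]. The comparison in (b) is the Neyman–Pearson argument [5], forms of which occur in both [1] and [2]. To my knowledge, Theorem 1 has not been proved by this minimization before.

Section 2 is the entire proof. Sections 3 and 4 are independent of it and treat the second theorem and the conjecture of [1].

## 2. Proof of Theorem 1

Translate so that $x=0$. For $v\in\mathbb R^n$ put
$$\ell_v(y)=1+\langle v,y\rangle,\qquad H_v=\{\ell_v\ge0\},\qquad F(v)=\int \ell_v(y)_+\,d\mu(y).$$
The integrand is $|y|$-Lipschitz in $v$, so $F$ is finite and continuous.

**(a)** For every unit vector $u$, the open set $\{y:\langle u,y\rangle>0\}$ meets $\operatorname{supp}\mu$, since otherwise $0$ would not be interior to $\operatorname{conv}(\operatorname{supp}\mu)$. This set therefore has positive measure. Hence the continuous function $u\mapsto\int\langle u,y\rangle_+\,d\mu$ has a positive minimum $c$ on the unit sphere, and
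$$F(v)\ge\int\langle v,y\rangle_+\,d\mu\ge c|v|.$$
It follows that $F$ attains its minimum at some $v\in\mathbb R^n$.

The set $\{\ell_v=0\}$ is a hyperplane or is empty, so it is null. For $y$ outside it, the function $w\mapsto\ell_w(y)_+$ has gradient $y\,\mathbf 1_{H_v}(y)$ at $v$, and its difference quotients are bounded by $|y|$. By dominated convergence,
$$0=\nabla F(v)=\int_{H_v}y\,d\mu(y).$$
Here $v\neq0$, because $H_0=\mathbb R^n$ and $b_\mu(\mathbb R^n)\ne0$. Thus $H_v$ is a halfspace. It contains $\{\langle v,y\rangle>0\}$, so it has positive measure, and $b_\mu(H_v)=0$.

**(b)** Let $H=\{\langle u,y\rangle\ge a\}$ be any halfspace with barycenter $0$. Since $\langle u,y\rangle>a$ almost everywhere on $H$, averaging over $H$ gives $0>a$. So $H=H_v$ with $v=u/|a|$.

If $b_\mu(A)=0$, then $\mu(A)=\int_A\ell_v\,d\mu$, and the same holds for $H$. Subtracting,
$$\mu(H)-\mu(A)=\int_{H\setminus A}\ell_v\,d\mu-\int_{A\setminus H}\ell_v\,d\mu=\int_{A\triangle H}|\ell_v|\,d\mu .$$
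Since $|\ell_v|>0$ almost everywhere, (b) follows.

**(c)** Suppose that $H$ and another halfspace both have barycenter $0$. As in (b), write them as $H_v$ and $H_w$. Applying (b) in both directions gives $\mu(H_v\triangle H_w)=0$. The open set $\{\ell_v\ell_w<0\}$ is therefore null, so $\ell_v\ell_w\ge0$ on $\operatorname{supp}\mu$.

At every point of $\partial H\cap\operatorname{int}(\operatorname{supp}\mu)$ the function $\ell_v$ changes sign, so $\ell_w$ must vanish there. These points form a nonempty relatively open subset of the hyperplane $\{\ell_v=0\}$. Hence the affine function $\ell_w$ is a multiple of $\ell_v$. Both equal $1$ at the origin, so $w=v$. $\qquad\blacksquare$

**Remark.** At the minimizer, $F(v)=\int_{H_v}\ell_v\,d\mu=\mu(H_v)$. The proof thus also gives a formula for the extremal value:
$$\max\{\mu(A):b_\mu(A)=x\}=\min_{v\in\mathbb R^n}\int\big(1+\langle v,y-x\rangle\big)_+\,d\mu(y).$$

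## 3. The cube

In this section barycenters refer to Lebesgue measure. The paper [1] was motivated by a question of Henk and Pollehn [1, Problem 1.2]: if $K\subset[-1,1]^n$ has barycenter $x\ne0$, is it true that
$$\operatorname{vol}(K)<2^n\prod_{i=1}^n\sqrt{1-x_i^2}\;?\tag{1}$$

Henk and Pollehn [6] confirmed this for $n\le4$. The second theorem of [1], Theorem 1.3 there, is the case $x_1=\dots=x_n$. Its proof uses Theorem 1, estimates of a truncated mean in several ranges, and tensorization. For convex $K$, the question is a special case of the log-Minkowski inequality for centered convex bodies, which is proved in a recent preprint of Liu, Sun and Xiong [7].

The following bound removes the square roots, and its proof uses none of these results.

**Theorem 2.** *If $K\subset[-1,1]^n$ has positive volume and barycenter $x$, then*
$$\operatorname{vol}(K)\le 2^n\prod_{i=1}^n(1-x_i^2).$$
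*In particular, (1) holds whenever $x\ne0$.*

*Proof.* Since $K$ has positive volume, $|x_i|<1$ for all $i$. The positive function
$$f(y)=\prod_{i=1}^n(1-x_iy_i)^{-2}$$
is convex on the cube, because its logarithm is convex. Also $\int_{-1}^1(1-as)^{-2}\,ds=2/(1-a^2)$ for $|a|<1$. By Jensen's inequality,
$$\frac{\operatorname{vol}(K)}{\prod_i(1-x_i^2)^2}=\operatorname{vol}(K)f(x)\le\int_Kf\le\int_{[-1,1]^n}f=\frac{2^n}{\prod_i(1-x_i^2)}.$$
This is the stated bound. If $x\ne0$, then $\prod_i(1-x_i^2)$ lies in $(0,1)$ and is strictly smaller than its square root, which gives (1). $\qquad\blacksquare$

The function $f$ is a product of one-dimensional copies of the kernel $(1-\langle x,y\rangle)^{-(n+1)}$, familiar from the formula for the volume of a polar body (see [8]).

The exponent $1$ on the factors $1-x_i^2$ cannot be increased. The box $[2m-1,1]\times[-1,1]^{n-1}$ has barycenter $(m,0,\dots,0)$ and volume $2^n(1-m)$. For any $p>1$, this exceeds $2^n(1-m^2)^p$ when $m$ is close to $1$.

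## 4. The truncated mean

The next statement is Conjecture 1.5 of [1]. It is proved there for $n=1$, and for general $n$ with a larger constant in place of $1/2$. Our proof uses the Stein identity for the uniform distribution.

**Theorem 3.** *Let $U_1,\dots,U_n$ be independent and uniform on $[-1,1]$, and let $X=\frac1n\sum_iU_i$. For $-1<t<1$ put $m=\mathbb E[X\mid X>t]$. Then*
$$(m-t)\frac{m}{1-m^2}<\frac1{2n}.$$

*Proof.* For Lipschitz $g$, integration by parts gives
$$\int_{-1}^12s\,g(s)\,ds=\int_{-1}^1(1-s^2)g'(s)\,ds.$$
Apply this to $(X-t)_+$ as a function of $U_i$, and integrate over the other variables:
$$2n\,\mathbb E\big[U_i(X-t)_+\big]=\mathbb E\big[(1-U_i^2)\mathbf 1_{\{X>t\}}\big].$$
Write $\mathbb E_t$ for expectation conditioned on $X>t$. Divide by $\Pr(X>t)$ and average over $i$. By symmetry,
$$2n\big(\mathbb E_t[X^2]-tm\big)=1-\mathbb E_t[U_1^2].$$
Also by symmetry, $\mathbb E_t[U_1]=\mathbb E_t[X]=m$. Neither variable is conditionally constant, so both second moments exceed $m^2$. Hence $m^2<1$ and $2n(m^2-tm)<1-m^2$, as required. $\qquad\blacksquare$
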